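\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HT}{\mathrm{H}}
\newcommand{\Ell}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\DA}{\D_{A}(\theta,q)}
\newcommand{\w}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
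\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Functional calculus and superreflexivity]{Functional calculus on real interpolation spaces for strong strip-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haase and Rozendaal proved that generators of $C_{0}$-groups have a bounded $\HT^{\infty}_{1}$-calculus on their real interpolation spaces. We show that on superreflexive spaces a first-order resolvent estimate can replace the group, and that this property characterizes superreflexivity. On general Banach spaces the price for dropping the group is exactly the square root of a logarithm. For group generators on arbitrary Banach spaces we determine the largest algebra of functions for which the theorem holds.
\end{abstract}

\maketitle

\section{Introduction}

Let $-\ui A$ generate a $C_{0}$-group $(U(s))_{s\in\R}$ of exponential type $\w_{0}$ on a Banach space $X$, and let $\w>\w_{0}$. The main theorem of Haase and Rozendaal \cite[Theorem 4.1]{HR} is the estimate
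\begin{equation}\label{HRestimate}
\norm{f(A)}_{\La(\DA)}\leq C\sup_{z\in\St_{\w}}\big(\abs{f(z)}+(1+\abs{z})\abs{f'(z)}\big)
\end{equation}
on the real interpolation spaces $\DA:=(X,\D(A))_{\theta,q}$, for $\theta\in(0,1)$ and $q\in[1,\infty]$. Here $f$ is holomorphic on $\St_{\w}:=\{z\in\C\mid\abs{\Imag z}<\w\}$, and the supremum is the norm of the \emph{analytic Mikhlin algebra} $\HT^{\infty}_{1}(\St_{\w})$. On UMD spaces the same estimate holds on $X$ itself \cite{Haase09}, and on Hilbert spaces the derivative is not needed \cite{BdL}. Later, Rozendaal \cite{Rozendaal} treated all bounded holomorphic $f$, with a loss of regularity governed by the type and cotype of $X$.

These results all depend on the group, although the functions $\ue^{-\ui sz}$, $s\neq0$, do not belong to $\HT^{\infty}_{1}(\St_{\w})$. By contrast, Dore's theorem \cite{Dore} on the $\HT^{\infty}$-calculus of invertible sectorial operators on real interpolation spaces requires only a resolvent estimate. The corresponding estimate on strips is the following \cite[Section 4.1]{Haase06}. A closed operator $A$ is a \emph{strong strip-type operator} of height $\w_{0}\geq0$ if $\sigma(A)\subseteq\overline{\St_{\w_{0}}}$ and for each $\w_{1}>\w_{0}$ there is an $M\geq1$ such that
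\begin{equation}\label{strong}
\norm{R(z,A)}\leq\frac{M}{\abs{\Imag z}-\w_{1}}\qquad(\abs{\Imag z}>\w_{1}).
\end{equation}
This is the first of the Hille--Yosida inequalities. Our main result says when it suffices for \eqref{HRestimate}. It combines Theorems \ref{superreflexive} and \ref{counterexample}.

\begin{theorem}\label{intro main}
For a Banach space $X$ the following are equivalent.
\begin{itemize}
\item[(i)] $X$ is superreflexive.
\item[(ii)] Every strong strip-type operator $A$ on a closed subspace of $X$ satisfies \eqref{HRestimate}, for all $\w$ larger than its height, all $\theta\in(0,1)$ and all $q\in[1,\infty]$.
\end{itemize}
In this case the condition on $f'$ can be relaxed to a H\"older condition of some order $\alpha<1$, which depends on $A$ and $\w$.
\end{theorem}

The implication (i)$\Rightarrow$(ii) appears to be new even on Hilbert spaces. There it applies to operators that generate a group on none of the spaces $\DA$, and it fails if the resolvent is only assumed to decay like $\abs{\Imag z}^{a-1}$ for some $a>0$. See Proposition \ref{Hilbert examples}.

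We also determine what is lost without superreflexivity. For a continuous $\rho:[0,\infty)\to[1,\infty)$ let $\HT^{\infty}_{1,\rho}(\St_{\w})$ be the Banach algebra of holomorphic functions with
\[
\norm{f}_{\HT^{\infty}_{1,\rho}(\St_{\w})}:=\sup_{z\in\St_{\w}}\big(\abs{f(z)}+(1+\abs{z})\rho(\abs{z})\abs{f'(z)}\big)<\infty,
\]
and put $\rho_{0}(t):=\sqrt{\log(\ue+t)}$. The next statement is proved in Theorems \ref{general} and \ref{counterexample}.

\begin{theorem}\label{intro log}
Every strong strip-type operator of height $\w_{0}$ on a Banach space has a bounded $\HT^{\infty}_{1,\rho_{0}}(\St_{\w})$-calculus on $\DA$ for all $\w>\w_{0}$, $\theta\in(0,1)$ and $q\in[1,\infty]$. Every Banach space that is not superreflexive has a closed subspace carrying a strong strip-type operator of height $0$ for which $\rho_{0}$ cannot be replaced by any $\rho=o(\rho_{0})$.
\end{theorem}

If the group is kept, then the algebra in \eqref{HRestimate} can be enlarged on every Banach space, and there is a largest choice. Let $(\ph_{k})_{k\in\Z}$ be a dyadic partition of unity on $\R$. For $\w\geq0$ let $\A_{\w}$ consist of the bounded continuous functions on $\overline{\St_{\w}}$ that are holomorphic in the interior and satisfy
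\[
\norm{f}_{\A_{\w}}:=\max_{\pm}\,\sup_{k\in\Z}\big\|\F^{-1}\big(\ph_{k}\,f(\cdot\pm\ui\w)\big)\big\|_{\Ell^{1}(\R)}<\infty.
\]
For the precise form of the following result see Theorem \ref{groups}.

\begin{theorem}\label{intro groups}
Let $\w\geq0$, $\theta\in(0,1)$ and $q\in[1,\infty]$. If $-\ui A$ generates a $C_{0}$-group with $\norm{U(s)}\leq M\ue^{\w\abs{s}}$ on a Banach space, then
\[
\norm{f(A)}_{\La(\DA)}\leq C_{\w,\theta,q}\,M\norm{f}_{\A_{\w}}\qquad(f\in\A_{\w}).
\]
For the translation group on $\Ell^{1}(\R,\ue^{\w\abs{t}}\ud t)$, no function outside $\A_{\w}$ gives a bounded operator on $\DA$.
\end{theorem}

The algebra $\A_{\w}$ strictly contains $\HT^{\infty}_{1}(\St_{\w})$, and $\w=\w_{0}$ is allowed whenever the growth bound is attained. So Theorem \ref{intro groups} contains \eqref{HRestimate}. It is the most elementary of the three theorems, and for bounded groups it is close to what is implicit in \cite{HR}; see Remark \ref{comparison}.

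In place of transference we use a localization principle and a bound for weak integrals of the resolvent on uniformly convex spaces. The closest earlier work on the latter concerns operators $T$ that satisfy the Kreiss condition. Vitse \cite{Vitse} developed their functional calculus on general Banach spaces. Arnold \cite{Arnold} recently proved that $\norm{T^{n}}=O(n^{1-\varepsilon})$ on UMD spaces; see also \cite{CLR}. As a by-product we extend his result to superreflexive spaces, and from powers to polynomials. We also remove the assumption of bounded imaginary powers from the result for sectorial operators in \cite{HR}.

Section \ref{sec calculus} contains the definitions and the localization principle, and Section \ref{sec resolvent} the resolvent estimates. The positive parts of the theorems are proved in Section \ref{sec results}. The counterexamples are in Section \ref{sec sharpness}, and the two by-products in Section \ref{sec additional}.

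\subsection{Notation and terminology}

Banach spaces are complex, $R(z,A):=(z-A)^{-1}$, and $\St_{0}:=\R$. The domain $\D(A)$ carries the norm $\norm{x}+\norm{Ax}$. Throughout, $\theta\in(0,1)$ and $q\in[1,\infty]$. With
\[
K(t,x):=\inf\{\norm{x-y}+t\norm{y}_{\D(A)}\mid y\in\D(A)\},
\]
the norm $\norm{x}_{\theta,q}$ of $\DA$ is the norm of $t\mapsto t^{-\theta}K(t,x)$ in $\Ell^{q}((0,\infty),\mathrm{d}t/t)$. We use the standard inequalities
\begin{equation}\label{elementary}
K(t,x)\lesssim t^{\theta}\norm{x}_{\theta,q},\qquad\norm{x}_{\theta,q}\lesssim\norm{x}^{1-\theta}\norm{x}_{\D(A)}^{\theta}.
\end{equation}
The symbols $\lesssim$ and $\simeq$ hide constants that depend only on the fixed data. They never depend on functions, vectors, or the scale parameters $r,k,n,L$ below.

If a closed operator $T$ on $X$ is defined on $\DA$ and leaves it invariant, then $\norm{T}_{\La(\DA)}<\infty$ by the closed graph theorem. Otherwise we set $\norm{T}_{\La(\DA)}:=\infty$.

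We write $\F\mu(z):=\int_{\R}\ue^{-\ui sz}\mu(s)\ud s$, and $[g]_{\alpha}$ is the H\"older seminorm of order $\alpha\in(0,1]$ of a function $g$ on $\R$. The smooth functions $\ph_{k}$, $k\in\Z$, sum to $1$ and satisfy $\supp\ph_{0}\subseteq[-2,2]$, $\supp\ph_{1}\subseteq[1,4]$ and $\ph_{\pm k}(t)=\ph_{1}(\pm2^{1-k}t)$ for $k\geq1$.

A Banach space is \emph{superreflexive} if every space finitely representable in it is reflexive. This property passes to closed subspaces. By Enflo's theorem \cite{Enflo}, a superreflexive space has an equivalent norm that is uniformly convex, which means that
\[
\delta_{X}(t):=\inf\{1-\tfrac12\norm{u+v}\mid\norm{u},\norm{v}\leq1,\ \norm{u-v}\geq t\}>0\qquad(0<t\leq2).
\]
Taking the quadratic mean over rotations makes this a complex norm.

\section{Functional calculus and interpolation spaces}\label{sec calculus}

\subsection{Functional calculus}\label{subsec calculus}

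Given $\w\geq0$, set $r_{0}:=2\w+1$ and, for $r\geq r_{0}$,
\[
\sigma_{r}(z):=\frac{r}{r+\ui z},\qquad\psi_{r}(z):=\sigma_{r}(z)^{2}(1-\sigma_{r}(z))=\frac{\ui r^{2}z}{(r+\ui z)^{3}}.
\]
We write $S_{r}:=r(r+\ui A)^{-1}$. Note that
\begin{equation}\label{quotient}
\frac{\sigma_{r}}{\sigma_{r_{0}}}=\frac{r}{r_{0}}+\Big(1-\frac{r}{r_{0}}\Big)\sigma_{r},
\end{equation}
and that the same identity holds for $S_{r_{0}}^{-1}S_{r}$.

An operator $A$ is a \emph{strip-type operator} of height $\w_{0}$ if its spectrum lies in $\overline{\St_{\w_{0}}}$ and its resolvent is bounded outside each wider strip. Let $\w>\w'>\w_{0}$. For $h\in\HT^{\infty}(\St_{\w})$ with $h(z)=O(\abs{z}^{-2})$ one defines
\begin{equation}\label{Cauchy}
h(A):=\frac{1}{2\pi\ui}\int_{\partial\St_{\w'}}h(z)R(z,A)\ud z.
\end{equation}
For general $f\in\HT^{\infty}(\St_{\w})$, the closed operator $f(A)$ is given by
\begin{equation}\label{regularization}
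f(A):=S_{r_{0}}^{-2}(f\sigma_{r_{0}}^{2})(A).
\end{equation}
See \cite[Chapter 4]{Haase06}. We say that $A$ has a \emph{bounded $F$-calculus on $\DA$} if $\norm{f(A)}_{\La(\DA)}\lesssim\norm{f}_{F}$ for all $f\in F$. By \cite[Lemma 2.2]{HR}, this is the same as a bounded $F$-calculus for the part of $A$ in $\DA$.

Now let $-\ui A$ generate a $C_{0}$-group with $\norm{U(s)}\leq M\ue^{\w\abs{s}}$, where $\w\geq0$. Let $\W_{\w}$ be the algebra of all $h=\F\mu$ with $\norm{h}_{\W_{\w}}:=\int_{\R}\ue^{\w\abs{s}}\abs{\mu(s)}\ud s<\infty$, and put $\W:=\W_{0}$. For such $h$ the Hille--Phillips calculus gives $h(A)x=\int_{\R}\mu(s)U(s)x\ud s$. In particular $\sigma_{r}\in\W_{\w}$ and $\sigma_{r}(A)=S_{r}$. We call a bounded function $f$ on $\overline{\St_{\w}}$ \emph{admissible} if $f\sigma_{r_{0}}^{2}\in\W_{\w}$, and then define $f(A)$ by \eqref{regularization}. Bounded holomorphic functions on wider strips are admissible, and for them the two definitions agree \cite[Lemma 2.1]{HR}. In both calculi \eqref{quotient} gives
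\begin{equation}\label{product}
(f\psi_{r})(A)=f(A)S_{r}^{2}(1-S_{r}).
\end{equation}

For $\alpha\in(0,1)$ let $\HT^{\infty}_{\alpha}(\St_{\w})$ be the algebra of holomorphic functions with
\[
\norm{f}_{\HT^{\infty}_{\alpha}(\St_{\w})}:=\norm{f}_{\infty}+\sup_{z\neq w}\,(1+\abs{z})^{\alpha}\frac{\abs{f(z)-f(w)}}{\abs{z-w}^{\alpha}}<\infty.
\]
Then $\HT^{\infty}_{1}(\St_{\w})\hookrightarrow\HT^{\infty}_{\alpha}(\St_{\w})$, with a constant independent of $\w$. To see this, integrate $f'$ from $z$ to $w$ if $\abs{z-w}\leq(1+\abs{z})/2$, and use $\norm{f}_{\infty}$ otherwise.

\begin{lemma}\label{symbols}
Let $\abs{\tau}\leq\w$, $r\geq r_{0}$ and $k\in\Z$. Set $\chi_{k,r}(t):=\ph_{k}(t)\psi_{r}(t+\ui\tau)$ and $a_{k,r}:=\min(2^{\abs{k}}/r,\,r/2^{\abs{k}})$. Then $\sum_{k}a_{k,r}\lesssim1$ and
\[
\norm{\chi_{k,r}^{(l)}}_{\infty}\lesssim a_{k,r}2^{-l\abs{k}}\qquad(l=0,1,2).
\]
\end{lemma}
\begin{proof}
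For $z=t+\ui\tau$ with $t\in\supp\ph_{k}$ we have $\abs{z}\lesssim2^{\abs{k}}$ and $\abs{r+\ui z}\simeq r+2^{\abs{k}}$. Hence $\abs{\psi_{r}^{(l)}(z)}\lesssim r^{2}2^{(1-l)\abs{k}}(r+2^{\abs{k}})^{-3}\leq a_{k,r}2^{-l\abs{k}}$. Now apply the Leibniz rule.
\end{proof}

\subsection{A localization principle}

The following is a two-sided form of the mechanism behind Dore's theorem; compare \cite[Chapter 6]{Haase06}. Kriegler and Weis \cite{KW} used this mechanism to upgrade a weak Mikhlin calculus on $X$ to a Mikhlin calculus on real interpolation spaces.

\begin{proposition}\label{localization}
Let $A$ be closed and suppose that $\norm{S_{r}}\leq M$ for all $r\geq r_{0}$. Let $T_{0}\in\La(X)$ commute with the resolvent of $A$. Set $T:=S_{r_{0}}^{-2}T_{0}$ and $V_{r}:=TS_{r}^{2}(1-S_{r})$. Then
\[
\norm{T}_{\La(\DA)}\simeq\mathcal{N}:=\norm{T_{0}}+\sup_{r\geq r_{0}}\norm{V_{r}}
\]
in $[0,\infty]$, with constants that depend only on $M$, $r_{0}$, $\theta$ and $q$.
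\end{proposition}
\begin{proof}
The operator $T$ is closed. By \eqref{quotient}, $TS_{r}^{2}=(S_{r_{0}}^{-1}S_{r})^{2}T_{0}$ is bounded, depends continuously on $r$, and commutes with the resolvent. From $\ui AS_{r}=r(1-S_{r})$ we obtain
\begin{equation}\label{K estimates}
\norm{(1-S_{r})x}\lesssim K(1/r,x),\qquad K(t,S_{r}x)\lesssim\min(1,tr)\norm{x}
\end{equation}
for $x\in X$ and $t>0$. In particular, $\norm{S_{r}x}_{\theta,q}\lesssim r^{\theta}\norm{x}$ and, by \eqref{elementary}, $\norm{(1-S_{r})x}\lesssim r^{-\theta}\norm{x}_{\theta,q}$. Since $V_{r}=(1-S_{r})TS_{r}^{2}$ and $T_{0}=TS_{r_{0}}^{2}$, it follows that $\mathcal{N}\lesssim\norm{T}_{\La(\DA)}$.

Conversely, let $\mathcal{N}<\infty$ and $x\in\DA$. Put $P(u):=4u^{3}-3u^{4}$. Since $r\partial_{r}S_{r}=S_{r}(1-S_{r})$, we have $r\partial_{r}P(S_{r})=12S_{r}^{3}(1-S_{r})^{2}$. Hence, for $R>r_{0}$,
\[
TP(S_{R})x=S_{r_{0}}(4-3S_{r_{0}})T_{0}x+12\int_{r_{0}}^{R}S_{r}V_{r}(1-S_{r})x\,\frac{\mathrm{d}r}{r}.
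\]
As $R\to\infty$, the integral converges absolutely in $X$, and $P(S_{R})x\to x$ because $P(1)=1$. So $x\in\D(T)$, and $Tx$ is the limit of the right-hand side. The first term has norm $\lesssim\mathcal{N}\norm{x}$ in $\D(A)$. By \eqref{K estimates}, the integral $y$ over $(r_{0},\infty)$ satisfies
\[
t^{-\theta}K(t,y)\lesssim\mathcal{N}\int_{0}^{\infty}(tr)^{-\theta}\min(1,tr)\;r^{\theta}K(1/r,x)\,\frac{\mathrm{d}r}{r}.
\]
Young's inequality on the multiplicative group $(0,\infty)$ gives $\norm{y}_{\theta,q}\lesssim\mathcal{N}\norm{x}_{\theta,q}$.
\end{proof}

The proposition applies to strong strip-type operators of height less than $\w$, and to the group generators above. In both cases \eqref{product} yields
\begin{equation}\label{criterion}
\norm{f(A)}_{\La(\DA)}\simeq\norm{(f\sigma_{r_{0}}^{2})(A)}+\sup_{r\geq r_{0}}\norm{(f\psi_{r})(A)}.
\end{equation}
Note that the right-hand side does not involve $\theta$ or $q$.

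\section{Resolvent estimates}\label{sec resolvent}

\subsection{Uniformly convex spaces}

On any Banach space, the estimate \eqref{gap estimate} below holds trivially with $\beta=1$. We gain a power by adapting the argument that Gurari\u{\i} and Gurari\u{\i} \cite{GG} and James \cite{James} used for basic sequences. A single resolvent takes the place of the basis projection.

\begin{proposition}\label{gap}
Let $X$ be uniformly convex and $M\geq1$. Define $\beta\in(0,1)$ by
\[
512^{\beta}=512(1-\varepsilon),\qquad\varepsilon:=\min\big(\tfrac14,\delta_{X}(\tfrac{1}{4M})\big).
\]
Let $B$ be a closed operator with $\norm{R(z,B)}\leq M/\Imag z$ for $\Imag z>0$. Then
\begin{equation}\label{gap estimate}
\int_{I}\abs{\langle R(t+\ui y,B)x,x^{*}\rangle}\ud t\leq512M\Big(\frac{\abs{I}}{y}\Big)^{\beta}\norm{x}\norm{x^{*}}
\end{equation}
for all $y>0$, all intervals $I$ of length $\abs{I}\geq y$, and all $x\in X$, $x^{*}\in X^{*}$.
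\end{proposition}
\begin{proof}
Fix $y$ and write $\Phi(g):=\int_{\R}g(t)R(t+\ui y,B)\ud t$. It suffices to show for all $n\geq0$ that
\[
\norm{\Phi(g)}\leq\Gamma_{n}:=512^{n\beta}M
\]
whenever $\abs{g}\leq1$ and $g$ vanishes outside an interval of length $512^{n}y$. For $n=0$ this follows from the hypothesis. Assume it for some $n$, and put $\ell:=512^{n}y$ and $\Gamma:=\Gamma_{n}\geq M$.

Let $\abs{g}\leq1$ and $\norm{x}=1$. Consider $J:=[a,a+\ell)$ and $J':=J+256\ell$, and set $u:=\Phi(g\mathbf{1}_{J})x$ and $v:=\Phi(g\mathbf{1}_{J'})x$. Then $\norm{u},\norm{v}\leq\Gamma$. Let
\[
\lambda:=a+\ui(y+16\ell),\qquad S:=16\ui\ell R(\lambda,B),\qquad s(t):=\frac{16\ui\ell}{a-t+16\ui\ell}.
\]
We have $\norm{S}\leq M$ and $\abs{s}\leq1$. Moreover, $\abs{s-1}\leq1/16$ on $J$ and $\abs{s}\leq1/16$ on $J'$. For $h=g\mathbf{1}_{J}$ and for $h=g\mathbf{1}_{J'}$, the resolvent identity gives
\[
S\Phi(h)=\Phi(sh)-R(\lambda,B)\int_{\R}s(t)h(t)\ud t.
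\]
The last term has norm at most $M/16\leq\Gamma/16$. The induction hypothesis therefore yields $\norm{Su-u}\leq\Gamma/8$ and $\norm{Sv}\leq\Gamma/8$, so that
\[
\norm{u}\leq M\norm{u-v}+\Gamma/4.
\]
If $\norm{u}\leq\Gamma/2$, then $\norm{u+v}\leq\frac32\Gamma$. Otherwise $\norm{u-v}\geq\Gamma/(4M)$, and uniform convexity applies. In both cases $\norm{u+v}\leq2(1-\varepsilon)\Gamma$.

An interval of length $512\ell$ is the disjoint union of $256$ pairs $J,J'$ as above. So $\norm{\Phi(g)x}\leq512(1-\varepsilon)\Gamma=\Gamma_{n+1}$ if $g$ vanishes outside such an interval.
\end{proof}

\subsection{Integrals against smooth functions}

The next lemma uses an almost analytic extension, as in the calculus of Dyn'kin \cite{Dynkin}.

\begin{lemma}\label{smooth}
Let $\delta>0$, $M\geq1$, and suppose that $\norm{R(z,B)}\leq M/(\Imag z+\delta)$ for $\Imag z>-\delta$. Let $L\geq1$, let $g\in\mathrm{C}^{2}(\R)$ be supported in $[-L,L]$, and set $\Phi(g):=\int_{\R}g(t)R(t,B)\ud t$. Then:
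\begin{itemize}
\item[a)] $\norm{\Phi(g)}\lesssim\norm{g}_{\infty}+L^{2}\norm{g''}_{\infty}$;
\item[b)] $\norm{\Phi(g)}\lesssim\norm{g}_{\infty}+L\rho_{0}(L)\norm{g'}_{\infty}$;
\item[c)] $\norm{\Phi(g)}\lesssim\norm{g}_{\infty}+L^{\alpha}[g]_{\alpha}$ if $X$ is uniformly convex and $\beta<\alpha\leq1$, with $\beta$ as in Proposition \ref{gap}.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $\kappa\in\mathrm{C}^{\infty}_{c}(-1,1)$ with $\int\kappa=1$ and $\int u\kappa(u)\ud u=\ui$. Then $\eta(u):=(u-\ui)\kappa(u)$ has integral zero. For $0\leq y\leq L$ set
\[
G(t,y):=\int g(t+yu)\kappa(u)\ud u,\qquad H(t,y):=\int g'(t+yu)\eta(u)\ud u.
\]
Both vanish for $\abs{t}>2L$, and $H=(\partial_{y}-\ui\partial_{t})G$. Let $F(z):=\langle R(z,B)x,x^{*}\rangle$ for unit vectors $x$ and $x^{*}$. Since $F$ is holomorphic, an integration by parts gives
\[
\frac{\mathrm{d}}{\mathrm{d}y}\int G(t,y)F(t+\ui y)\ud t=\int H(t,y)F(t+\ui y)\ud t.
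\]
We have $G(\cdot,0)=g$ and $\abs{F(t+\ui L)}\leq M/L$. Hence
\begin{equation}\label{Green}
\abs{\langle\Phi(g)x,x^{*}\rangle}\lesssim\norm{g}_{\infty}+\int_{0}^{L}\!\int_{-2L}^{2L}\abs{H(t,y)}\,\abs{F(t+\ui y)}\ud t\ud y.
\end{equation}

a) Since $\int\eta=0$, we have $\abs{H(t,y)}\lesssim y\norm{g''}_{\infty}$. Combine this with $\abs{F(t+\ui y)}\leq M/y$.

b) By Plancherel's theorem and $\F\eta(0)=0$,
\[
\int_{0}^{L}\norm{H(\cdot,y)}_{2}^{2}\,\frac{\mathrm{d}y}{y}\lesssim\norm{g'}_{2}^{2}\leq2L\norm{g'}_{\infty}^{2}.
\]
By the Cauchy--Schwarz inequality, the double integral in \eqref{Green} is
\[
\lesssim L^{1/2}\norm{g'}_{\infty}\Big(L\int_{0}^{L}\frac{y\ud y}{(y+\delta)^{2}}\Big)^{1/2}\lesssim L\rho_{0}(L)\norm{g'}_{\infty}.
\]

c) An integration by parts shows that $H(t,y)=-y^{-1}\int(g(t+yu)-g(t))\eta'(u)\ud u$. So $\abs{H(t,y)}\lesssim y^{\alpha-1}[g]_{\alpha}$. By Proposition \ref{gap}, the double integral is $\lesssim[g]_{\alpha}\int_{0}^{L}y^{\alpha-1}(L/y)^{\beta}\ud y\lesssim L^{\alpha}[g]_{\alpha}$.
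\end{proof}

\section{Functional calculus results}\label{sec results}

\subsection{Strong strip-type operators}

We first prove the implication (i)$\Rightarrow$(ii) and the last assertion of Theorem \ref{intro main}.

\begin{theorem}\label{superreflexive}
Let $A$ be a strong strip-type operator of height $\w_{0}$ on a superreflexive space $X$, and let $\w>\w_{0}$. Then there is an $\alpha\in(0,1)$ such that $A$ has a bounded $\HT^{\infty}_{\alpha}(\St_{\w})$-calculus on $\DA$ for all $\theta$ and $q$. In particular, \eqref{HRestimate} holds.
\end{theorem}
\begin{proof}
We may assume that $X$ is uniformly convex. Fix $\w_{0}<\w_{1}<\w'<\w$ and let $M$ be as in \eqref{strong}. Take $\beta$ from Proposition \ref{gap} and any $\alpha\in(\beta,1)$. Let $f$ have norm one in $\HT^{\infty}_{\alpha}(\St_{\w})$.

By \eqref{Cauchy}, $\norm{(f\sigma_{r_{0}}^{2})(A)}\lesssim\norm{f}_{\infty}$. So by \eqref{criterion} it suffices to bound $(f\psi_{r})(A)$ uniformly in $r$. We estimate the part of \eqref{Cauchy} on the line $\Imag z=\w'$. The other line is handled in the same way, with $-A$, $f(-\cdot)$ and $\psi_{r}(-\cdot)$ in place of $A$, $f$ and $\psi_{r}$.

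The operator $B:=A-\ui\w'$ satisfies the hypothesis of Lemma \ref{smooth} with $\delta=\w'-\w_{1}$. Put $\tilde f(t):=f(t+\ui\w')$, and let $\chi_{k,r}$ be as in Lemma \ref{symbols} with $\tau=\w'$. Up to a constant factor, the integral in question is
\begin{equation}\label{dyadic sum}
\sum_{k\in\Z}\Phi(\tilde f\chi_{k,r}).
\end{equation}
The function $g:=\tilde f\chi_{k,r}$ is supported in $[-L,L]$ for $L:=2^{\abs{k}+1}$. For $t\in\supp\ph_{k}$ and $s\in\R$,
\[
\abs{g(t)-g(s)}\leq\abs{\chi_{k,r}(t)}\,\abs{\tilde f(t)-\tilde f(s)}+\abs{\chi_{k,r}(t)-\chi_{k,r}(s)}\lesssim a_{k,r}L^{-\alpha}\abs{t-s}^{\alpha}.
\]
Thus $\norm{g}_{\infty}+L^{\alpha}[g]_{\alpha}\lesssim a_{k,r}$. By Lemma \ref{smooth} c), the norm of \eqref{dyadic sum} is $\lesssim\sum_{k}a_{k,r}\lesssim1$.
\end{proof}

\begin{theorem}\label{general}
Let $A$ be a strong strip-type operator of height $\w_{0}$ on a Banach space, and let $\w>\w_{0}$. Then $A$ has a bounded $\HT^{\infty}_{1,\rho_{0}}(\St_{\w})$-calculus on $\DA$ for all $\theta$ and $q$.
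\end{theorem}
\begin{proof}
Let $f$ have norm one. As before, it suffices to show that $\norm{\Phi(\tilde f\chi_{k,r})}\lesssim a_{k,r}$. Put $L:=2^{\abs{k}+1}$ and fix $t_{k}\in\supp\ph_{k}$. Lemmas \ref{symbols} and \ref{smooth} a) give $\norm{\Phi(\tilde f(t_{k})\chi_{k,r})}\lesssim a_{k,r}$. On the convex hull of $\supp\ph_{k}$ we have $\abs{\tilde f'}\lesssim(L\rho_{0}(L))^{-1}$. So $g:=(\tilde f-\tilde f(t_{k}))\chi_{k,r}$ satisfies
\[
\norm{g}_{\infty}+L\norm{g'}_{\infty}\lesssim a_{k,r}/\rho_{0}(L),
\]
and Lemma \ref{smooth} b) gives $\norm{\Phi(g)}\lesssim a_{k,r}$.
\end{proof}

\subsection{Group generators}

We use Bernstein's theorem in the following form. If $\alpha\in(\frac12,1]$ and $g$ is supported in $[-L,L]$, then
\begin{equation}\label{Bernstein}
\norm{g}_{\W}\lesssim\norm{g}_{\infty}+L^{\alpha}[g]_{\alpha}.
\end{equation}

\begin{theorem}\label{groups}
Let $\w\geq0$. The constants in the following statements depend only on $\w$, $\theta$ and $q$.
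\begin{itemize}
\item[a)] Each $f\in\A_{\w}$ is admissible. If $-\ui A$ generates a $C_{0}$-group on a Banach space with $\norm{U(s)}\leq M\ue^{\w\abs{s}}$ for all $s\in\R$, then $\norm{f(A)}_{\La(\DA)}\lesssim M\norm{f}_{\A_{\w}}$.
\item[b)] Let $U(s)x:=x(\cdot-s)$ on $\Ell^{1}(\R,\ue^{\w\abs{t}}\ud t)$, so that $\norm{U(s)}=\ue^{\w\abs{s}}$. Then $\norm{f(A)}_{\La(\DA)}\simeq\norm{f}_{\A_{\w}}$ in $[0,\infty]$ for every admissible $f$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $f$ be bounded and continuous on $\overline{\St_{\w}}$ and holomorphic in the interior. We claim that
\begin{equation}\label{algebra norm}
\norm{f}_{\A_{\w}}\simeq\norm{f\sigma_{r_{0}}^{2}}_{\W_{\w}}+\sup_{r\geq r_{0}}\norm{f\psi_{r}}_{\W_{\w}}
\end{equation}
in $[0,\infty]$. Let $h$ be one of the functions on the right and put $\mu:=\F^{-1}(h|_{\R})$. Since $h(z)=O(\abs{z}^{-2})$, Cauchy's theorem gives $\ue^{\tau s}\mu(s)=\F^{-1}(h(\cdot+\ui\tau))(s)$ for $\abs{\tau}\leq\w$. Hence $\norm{h}_{\W_{\w}}\simeq\max_{\pm}\norm{h(\cdot\pm\ui\w)}_{\W}$.

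Fix $\tau=\pm\w$ and put $g:=f(\cdot+\ui\tau)$. Then
\[
g\,\psi_{r}(\cdot+\ui\tau)=\sum_{k\in\Z}(\ph_{k-1}+\ph_{k}+\ph_{k+1})g\cdot\chi_{k,r},
\]
and $\norm{\chi_{k,r}}_{\W}\lesssim a_{k,r}$ by Lemma \ref{symbols} and \eqref{Bernstein}. As $\W$ is a Banach algebra, the sum has norm $\lesssim\norm{f}_{\A_{\w}}$. The same argument applies to $\sigma_{r_{0}}^{2}$, with $4^{-\abs{k}}$ in place of $a_{k,r}$.

For the reverse inequality let $k\neq0$ and $r:=2^{\abs{k}}r_{0}$. The function $\ph_{k}/\psi_{r}(\cdot+\ui\tau)$ is $O(1)$ and its derivative is $O(2^{-\abs{k}})$, so its norm in $\W$ is $O(1)$ by \eqref{Bernstein}. Thus $\norm{\ph_{k}g}_{\W}\lesssim\norm{f\psi_{r}}_{\W_{\w}}$. For $k=0$ use $\ph_{0}/\sigma_{r_{0}}^{2}(\cdot+\ui\tau)$ instead. This proves \eqref{algebra norm}.

a) Admissibility follows from \eqref{algebra norm}. The norm $\sup_{s}\ue^{-\w\abs{s}}\norm{U(s)x}$ lies between $\norm{x}$ and $M\norm{x}$. Passing to it costs a factor $M$ and reduces the claim to the case $M=1$. Then $\norm{S_{r}}\leq2$ for $r\geq r_{0}$, and $\norm{h(A)}\leq\norm{h}_{\W_{\w}}$ for $h\in\W_{\w}$. Now combine \eqref{criterion} and \eqref{algebra norm}.

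b) For $h=\F\mu\in\W_{\w}$, the operator $h(A)$ is convolution with $\mu$. Testing on an approximate identity shows that $\norm{h(A)}=\norm{h}_{\W_{\w}}$. Again \eqref{criterion} and \eqref{algebra norm} give the claim.
\end{proof}

\begin{remark}\label{comparison}
Let $\w>0$ and $\alpha>\frac12$. Functions in $\HT^{\infty}_{\alpha}(\St_{\w})$ extend continuously to $\overline{\St_{\w}}$, and \eqref{Bernstein} gives $\HT^{\infty}_{\alpha}(\St_{\w})\hookrightarrow\A_{\w}$. Their restrictions to $\R$ lie in $\A_{0}$, with a bound independent of $\w$. So part a) implies \cite[Theorem 4.1]{HR}, including its uniformity in $\w$ for bounded groups. The functions $\ue^{-\ui sz}$, $s\neq0$, belong to $\A_{\w}$ but to none of the algebras $\HT^{\infty}_{\alpha}(\St_{\w})$.

Suppose that $\w=0$ and that $f$ is the Fourier transform of a finite measure. Then Theorem \ref{groups}, with $M^{2}$ in place of $M$, can also be deduced from \cite[Proposition 3.2 and Remark 3.4]{HR} and Taibleson's description \cite{Taibleson} of the Fourier multipliers on $\mathrm{B}^{\theta}_{1,q}$. The extension to all of $\A_{0}$ addresses the question in \cite[Remark 3.8]{HR}.
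\end{remark}

\section{Sharpness}\label{sec sharpness}

\subsection{Spaces that are not superreflexive}

The next theorem completes the proof of Theorem \ref{intro log} and, with $\rho\equiv1$, that of Theorem \ref{intro main}. A related characterization of superreflexivity, by conditionality constants of basic sequences, is due to Albiac, Ansorena and Wojtaszczyk \cite{AAW}.

\begin{theorem}\label{counterexample}
Suppose that $X$ is not superreflexive. Then there are a closed subspace $Y\subseteq X$ and a densely defined strong strip-type operator $A$ of height $0$ on $Y$ with the following property. For each $\w>0$ and each continuous $\rho\geq1$ with $\rho=o(\rho_{0})$ at infinity, there is an $f\in\HT^{\infty}_{1,\rho}(\St_{\w})$ such that $\norm{f(A)}_{\La(\DA)}=\infty$ for all $\theta$ and $q$.
\end{theorem}

We call $u_{1},\dots,u_{m}$ a \emph{$b$-system} if $\norm{u_{j}}\leq1$ for all $j$ and
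\begin{equation}\label{system}
\Big\|\sum_{j\leq k}a_{j}u_{j}\Big\|+\Big|\sum_{j\leq k}a_{j}\Big|\leq b\,\Big\|\sum_{j\leq m}a_{j}u_{j}\Big\|
\end{equation}
for all $k\leq m$ and all scalars $a_{j}$. Summation by parts then gives, for scalars $g_{j}$,
\begin{equation}\label{Abel}
\Big\|\sum_{j}g_{j}a_{j}u_{j}\Big\|\leq b\Big(\max_{j}\abs{g_{j}}+\sum_{j}\abs{g_{j+1}-g_{j}}\Big)\Big\|\sum_{j}a_{j}u_{j}\Big\|.
\end{equation}
The following lemma is a variant of a result of James \cite{James}.

\begin{lemma}\label{systems}
If $X$ is not superreflexive, then there is a $b\geq1$ such that every closed subspace $Z\subseteq X$ of finite codimension contains $b$-systems of every length.
\end{lemma}
\begin{proof}
Some nonreflexive space is finitely representable in $X$. Every nonreflexive space contains a bounded basic sequence $(w_{j})$ on which some bounded functional is identically $1$; see \cite{Rosenthal}. Such a sequence satisfies \eqref{system} with some constant, for all $m$.

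Let $m\in\N$ and $\eta>0$. For large $m'$ choose $x_{1},\dots,x_{m'}\in X$ that are $2$-equivalent to $w_{1},\dots,w_{m'}$. Bounded sets in $X/Z$ are totally bounded. So if $m'$ is large enough, there are $j_{0}<j_{1}<\dots<j_{m}$ such that each $u_{i}:=x_{j_{i}}-x_{j_{0}}$, $1\leq i\leq m$, lies within $\eta$ of $Z$. By \eqref{system} for $(w_{j})$,
\[
\Big\|\sum_{i}a_{i}u_{i}\Big\|\simeq\Big\|\sum_{i}a_{i}w_{j_{i}}\Big\|+\Big|\sum_{i}a_{i}\Big|\simeq\Big\|\sum_{i}a_{i}w_{j_{i}}\Big\|,
\]
with constants independent of $m$ and $Z$. Hence $(u_{i})$ satisfies \eqref{system} with a fixed constant, and in particular $\max_{i}\abs{a_{i}}\lesssim\norm{\sum a_{i}u_{i}}$. If $m\eta$ is small, moving each $u_{i}$ into $Z$ changes $\norm{\sum a_{i}u_{i}}$ by a factor of at most $2$. It remains to divide the resulting vectors by a fixed constant.
\end{proof}

Our operator will be a sum of multiplication operators on the blocks
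\[
I_{n}:=\{N,N+1,\dots,2N-1\},\qquad N:=2^{n},\ n\geq0.
\]
For $k\geq0$ let $G_{k}$ be the set of positive odd multiples of $2^{k}$. These sets partition $\N$, and
\begin{equation}\label{separation}
\dist(G_{k},G_{k'})\geq2^{k}\qquad(k<k').
\end{equation}
For $j\in G_{k}$ let $j^{+}:=j+2^{k+1}$ be the next element of $G_{k}$. Put $\nabla h(j):=h(j^{+})-h(j)$, so that $\nabla^{2}h(j)=h(j^{++})-2h(j^{+})+h(j)$. Let $I_{n}'$ and $I_{n}''$ be the sets of $j\in I_{n}$ with $j^{+}\in I_{n}$ and $j^{++}\in I_{n}$, respectively. For $g\in\mathrm{C}^{2}[N,2N]$ set
\[
\langle g\rangle_{n}:=\sup_{[N,2N]}\abs{g}+\int_{N}^{2N}\abs{g'}+\Big(\sum_{j\in I_{n}'}\abs{\nabla g(j)}^{2}\Big)^{1/2}+\sum_{j\in I_{n}''}\abs{\nabla^{2}g(j)}.
\]

\begin{lemma}\label{multipliers}
With absolute constants,
\begin{itemize}
\item[a)] $\langle g\rangle_{n}\lesssim\sum_{l=0}^{2}N^{l}\sup_{[N,2N]}\abs{g^{(l)}}$;
\item[b)] $\langle(z-\cdot)^{-1}\rangle_{n}\lesssim1/\abs{\Imag z}$ for $z\notin\R$.
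\end{itemize}
\end{lemma}
\begin{proof}
Write $\ell:=2^{k+1}$. For $j\in G_{k}$,
\begin{equation}\label{differences}
\abs{\nabla g(j)}^{2}\leq\ell\int_{j}^{j+\ell}\abs{g'}^{2},\qquad\abs{\nabla^{2}g(j)}\leq\ell\int_{j}^{j+2\ell}\abs{g''}.
\end{equation}
Part a) follows by summing over $j$ and over those $k$ for which $\ell\leq N$.

For b) let $\xi:=\Real z$, $y:=\abs{\Imag z}$ and $g(t):=y/(z-t)$. Then $\abs{g}\leq1$ and $\int_{\R}\abs{g'}=\pi$. It suffices to show that $\sum_{k}s_{k}\lesssim1$, where
\[
s_{k}:=\sum_{j\in G_{k}}\big(\abs{\nabla g(j)}^{2}+\abs{\nabla^{2}g(j)}\big).
\]
If $\ell\leq y$, then \eqref{differences} gives $s_{k}\lesssim\ell/y$, and these terms have a bounded sum.

Let $\ell>y$ and put $d_{k}:=\dist(\xi,G_{k})$. For at most five $j\in G_{k}$ does $[j,j+2\ell]$ meet $[\xi-\ell,\xi+\ell]$. Each of these contributes $\lesssim\min(1,y/d_{k})$ to $s_{k}$. By \eqref{differences}, the other $j$ together contribute
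\[
\lesssim\ell\int_{\abs{t-\xi}\geq\ell}\big(\abs{g'}^{2}+\abs{g''}\big)\ud t\lesssim y/\ell,
\]
which again has a bounded sum over $k$.

It remains to sum $\min(1,y/d_{k})$ over the $k$ with $2^{k+1}>y$. Let $m\geq0$. By \eqref{separation}, at most one $k$ with $2^{k}\geq2^{m+1}y$ satisfies $d_{k}<2^{m}y$. So at most $m+3$ of the relevant $k$ satisfy $d_{k}<2^{m}y$. The sum is therefore at most $\sum_{m\geq0}2^{1-m}(m+3)$.
\end{proof}

\begin{lemma}\label{test functions}
There are signs $c_{j}\in\{-1,1\}$, $j\in\N$, and entire functions $f_{n}$ such that, for all large $n$,
\[
\Big|\sum_{j\in I_{n}''}c_{j}\nabla^{2}f_{n}(j)\Big|\gtrsim\sqrt{n},
\]
and $\norm{f_{n}}_{\HT^{\infty}_{1,\rho}(\St_{\w})}=o(\sqrt{n})$ for all $\w>0$ and $\rho=o(\rho_{0})$.
\end{lemma}
\begin{proof}
Let $n\geq4$ and consider the real function
\[
\Theta:=\sum_{j\in I_{n}''}c_{j}\big(\mathbf{1}_{(j^{+},j^{++})}-\mathbf{1}_{(j,j^{+})}\big),
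\]
which is supported in $[N,2N]$. Let $t\in[5N/4,3N/2]\setminus\Z$. For each of the $n-3$ values of $k$ with $2^{k+1}\leq N/8$ there is a $j\in G_{k}\cap I_{n}''$ with $j<t<j^{+}$. For independent random signs, Khintchine's inequality thus gives $\mathbb{E}\abs{\Theta(t)}\gtrsim\sqrt{n}$. Hence we can fix the signs on $I_{n}''$ so that $\norm{\Theta}_{1}\gtrsim N\sqrt{n}$. All remaining signs are set equal to $1$. Define
\[
h_{n}(t):=\frac1N\int_{-\infty}^{t}\sgn\Theta,\qquad f_{n}(z):=\frac{1}{\sqrt{\pi}}\int_{\R}h_{n}(t)\ue^{-(z-t)^{2}}\ud t.
\]
Then
\[
\sum_{j\in I_{n}''}c_{j}\nabla^{2}h_{n}(j)=\int h_{n}'\Theta=\norm{\Theta}_{1}/N\gtrsim\sqrt{n}.
\]
Since $\abs{f_{n}-h_{n}}\leq1/N$ on $\R$, replacing $h_{n}$ by $f_{n}$ changes this sum by at most $4$.

On $\St_{\w}$ we have $\abs{f_{n}}\leq\ue^{\w^{2}}$ and $\abs{f_{n}'(z)}\lesssim N^{-1}\int_{N}^{2N}\ue^{-(\Real z-t)^{2}}\ud t$. For $t\in[N,2N]$ and $u:=\abs{\Real z-t}$ one has $1+\abs{z}\lesssim N(1+u)$ and $\rho_{0}(\abs{z})\lesssim\sqrt{n}(1+u)$. So $\norm{f_{n}}_{\HT^{\infty}_{1}(\St_{\w})}\lesssim1$ and $\norm{f_{n}}_{\HT^{\infty}_{1,\rho_{0}}(\St_{\w})}\lesssim\sqrt{n}$. The last assertion follows because $\rho\leq\varepsilon\rho_{0}+C_{\varepsilon}$ for each $\varepsilon>0$.
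\end{proof}

\begin{proof}[Proof of Theorem \ref{counterexample}]
\emph{Step 1: the space.} For each finite-dimensional $F\subseteq X$ and each $\varepsilon>0$ there is a closed subspace $Z$ of finite codimension with $\norm{u}\leq(1+\varepsilon)\norm{u+v}$ for $u\in F$ and $v\in Z$. This is Mazur's lemma. Apply it repeatedly, together with Lemma \ref{systems} and Dvoretzky's theorem. We obtain subspaces $F_{1},F_{2},\dots$ that form a Schauder decomposition of their closed span, with partial sum projections of norm at most $2$, such that for all $n\geq0$:
\begin{itemize}
\item $F_{3n+1}$ is spanned by a $b$-system $(u_{j})_{j\in I_{n}}$;
\item $F_{3n+2}$ has a basis $(e_{j})_{j\in I_{n}}$ that is $2$-equivalent to an orthonormal basis;
\item $F_{3n+3}$ is spanned by a $b$-system $(v_{j})_{j\in I_{n}}$.
\end{itemize}
With the signs from Lemma \ref{test functions}, define for $h:I_{n}\to\C$
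\[
\iota_{n}h:=\Big(h(N)u_{N}+\sum_{N<j<2N}(h(j)-h(j-1))u_{j}\Big)+\sum_{j\in I_{n}'}\nabla h(j)e_{j}+\sum_{j\in I_{n}''}c_{j}\nabla^{2}h(j)v_{j}.
\]
Let $p_{1}(h)$, $p_{2}(h)$ and $p_{3}(h)$ be the norms of the three terms. Then $\norm{\iota_{n}h}\simeq p_{1}(h)+p_{2}(h)+p_{3}(h)$. By \eqref{system},
\begin{equation}\label{lower bounds}
\norm{h}_{\infty}\leq b\,p_{1}(h),\qquad\Big|\sum_{j\in I_{n}''}c_{j}\nabla^{2}h(j)\Big|\leq b\,p_{3}(h).
\end{equation}
In particular $\iota_{n}$ is injective. Let $E_{n}$ be its range and let $Y$ be the closed span of all $E_{n}$. Then $(E_{n})$ is a Schauder decomposition of $Y$. We denote its coordinate projections by $P_{n}$.

\emph{Step 2: multipliers.} We claim that
\begin{equation}\label{module}
\norm{\iota_{n}(gh)}\lesssim\langle g\rangle_{n}\norm{\iota_{n}h}.
\end{equation}
We use the three product rules
\begin{align*}
(gh)(j)-(gh)(j-1)&=g(j)\big(h(j)-h(j-1)\big)+\big(g(j)-g(j-1)\big)h(j-1),\\
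\nabla(gh)(j)&=g(j)\nabla h(j)+\nabla g(j)h(j^{+}),\\
\nabla^{2}(gh)(j)&=g(j)\nabla^{2}h(j)+2\nabla g(j)\nabla h(j^{+})+\nabla^{2}g(j)h(j^{++}).
\end{align*}
The first rule and \eqref{Abel} give $p_{1}(gh)\lesssim\langle g\rangle_{n}(p_{1}(h)+\norm{h}_{\infty})$. The second gives $p_{2}(gh)\lesssim\langle g\rangle_{n}(p_{2}(h)+\norm{h}_{\infty})$. In the third rule, apply \eqref{Abel} to the first term and the triangle inequality to the other two. For the middle term use also the Cauchy--Schwarz inequality, noting that $j\mapsto j^{+}$ maps $I_{n}''$ injectively into $I_{n}'$. This yields $p_{3}(gh)\lesssim\langle g\rangle_{n}(p_{3}(h)+p_{2}(h)+\norm{h}_{\infty})$. Now \eqref{lower bounds} gives \eqref{module}.

\emph{Step 3: the operator.} Define $A_{n}$ on $E_{n}$ by $A_{n}\iota_{n}h:=\iota_{n}(j\mapsto jh(j))$. Let $Ax:=\sum_{n}A_{n}P_{n}x$, with domain all $x\in Y$ for which the series converges. Let $z\notin\R$. By \eqref{module} and Lemma \ref{multipliers} a),
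\[
\norm{R(z,A_{n})}\lesssim2^{-n}\quad\text{if }2^{n}\geq2\abs{z},\qquad\norm{R(z,A_{n})-z^{-1}}\lesssim2^{n}\abs{z}^{-2}\quad\text{if }2^{n}\leq\abs{z}/4.
\]
For the at most three remaining $n$, Lemma \ref{multipliers} b) gives $\norm{R(z,A_{n})}\lesssim1/\abs{\Imag z}$. The partial sums of $\sum_{n}P_{n}$ have norm at most $2$. Hence $\sum_{n}R(z,A_{n})P_{n}$ converges to an operator of norm $\lesssim1/\abs{\Imag z}$, which is the inverse of $z-A$. So $A$ is a strong strip-type operator of height $0$. It is densely defined because its domain contains each $E_{n}$.

\emph{Step 4: failure of the calculus.} Fix $\w$ and $\rho$, and let $n$ be large. By \eqref{Cauchy}, $(f_{n}\psi_{N})(A)\iota_{n}\mathbf{1}=\iota_{n}(f_{n}\psi_{N})$, where $\norm{\iota_{n}\mathbf{1}}=\norm{u_{N}}\leq1$. By Lemma \ref{multipliers} a), $\langle1/\psi_{N}\rangle_{n}\lesssim1$. So Lemma \ref{test functions}, \eqref{lower bounds} and \eqref{module} give
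\[
\sqrt{n}\lesssim\norm{\iota_{n}f_{n}}\lesssim\norm{\iota_{n}(f_{n}\psi_{N})}\leq\norm{(f_{n}\psi_{N})(A)}.
\]
On the other hand, $\norm{f_{n}}_{\HT^{\infty}_{1,\rho}(\St_{\w})}=o(\sqrt{n})$. Thus the bounded linear maps $f\mapsto(f\psi_{r})(A)$, $r\geq r_{0}$, from $\HT^{\infty}_{1,\rho}(\St_{\w})$ to $\La(Y)$ are not uniformly bounded. By the uniform boundedness principle there is an $f$ with $\sup_{r}\norm{(f\psi_{r})(A)}=\infty$. Now apply \eqref{criterion}.
\end{proof}

\subsection{Hilbert spaces}

The following examples show that Theorem \ref{superreflexive} goes beyond group generators, that no fixed $\alpha<1$ serves for all operators, and that the decay in \eqref{strong} is needed. Power weights were used in a similar way by Eisner and Zwart \cite{EZ}.

\begin{proposition}\label{Hilbert examples}
Let $a\in(0,1)$ and $\w>0$, and let $A:=-\ui\,\mathrm{d}/\mathrm{d}t$ on $\Ell^{2}(\R,w)$, with maximal domain. The following hold for all $\theta$ and $q$.
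\begin{itemize}
\item[a)] Let $w(t)=\abs{t}^{a}\abs{t-1}^{-a}$. Then $A$ is a strong strip-type operator of height $0$. The operator $\ue^{-\ui A}$ is unbounded on $\DA$, and $A$ has no bounded $\HT^{\infty}_{\alpha}(\St_{\w})$-calculus on $\DA$ for $\alpha<a$.
\item[b)] Let $w(t)=\abs{t}^{-a\sgn t}$. Then $\norm{R(z,A)}\lesssim\abs{\Imag z}^{a-1}+\abs{\Imag z}^{-a-1}$ for $z\notin\R$, so $A$ is a strip-type operator of height $0$. However, \eqref{HRestimate} fails.
\end{itemize}
\end{proposition}
\begin{proof}
Put $y:=\abs{\Imag z}$. The resolvent $R(z,A)$ is convolution with a function of modulus at most $\ue^{-y\abs{t}}$. It is therefore dominated by $2/y$ times the Hardy--Littlewood maximal operator. The latter is bounded on $\Ell^{2}(w)$ for $A_{2}$-weights $w$ \cite{Muckenhoupt}.

a) The weight is a quotient of two $A_{1}$-weights, so it lies in $A_{2}$. This gives the first assertion. For $0\leq\alpha<a$ let $f(z):=\ue^{-\ui z}(r_{0}+\ui z)^{-\alpha}$. Since $\abs{f(z)}+\abs{f'(z)}\lesssim(1+\abs{z})^{-\alpha}$, we have $f\in\HT^{\infty}_{\alpha}(\St_{\w})$ if $\alpha>0$. Choose $\phi\neq0$ with $\F\phi\in\mathrm{C}^{\infty}_{c}(1,2)$ and put $x_{r}(t):=\phi(rt)$. On Schwartz functions, $(f\psi_{r})(A)$ is the Fourier multiplier with symbol $f\psi_{r}$. Hence
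\[
(f\psi_{r})(A)x_{r}(t)=r^{-\alpha}\phi_{r}(r(t-1)),
\]
where $\phi_{r}$ converges in the Schwartz class to a nonzero function as $r\to\infty$. For large $r$ it follows that $\norm{x_{r}}^{2}\lesssim r^{-1-a}$ and $\norm{(f\psi_{r})(A)x_{r}}^{2}\gtrsim r^{-2\alpha-1+a}$. So $\norm{(f\psi_{r})(A)}\gtrsim r^{a-\alpha}$, and \eqref{criterion} applies.

b) The parts of $R(z,A)$ that map a half-line to itself have norm $\lesssim1/y$, because $\abs{t}^{\pm a}\in A_{2}$. The other two parts are dominated by the rank-one kernel $\ue^{-y\abs{t}}\ue^{-y\abs{s}}$, and so have norms $\lesssim y^{a-1}$ and $\lesssim y^{-a-1}$. This proves the resolvent estimate.

Let $0\leq\phi\in\mathrm{C}^{\infty}_{c}(-1,0)$ be nonzero and put $x_{r}(t):=\phi(rt)$. By \eqref{elementary}, $\norm{x_{r}}_{\theta,q}\lesssim r^{\theta-(1+a)/2}$. For $t>0$ we have $S_{r}x_{r}(t)=c\,\ue^{-rt}$, with $c>0$ independent of $r$. Choose $\chi\in\mathrm{C}^{\infty}_{c}(0,1)$ with $\int\chi'(t)\ue^{-t}\ud t\neq0$ and set $\lambda_{r}(v):=r\int v(t)\chi'(rt)\ud t$. The Cauchy--Schwarz inequality, combined with an integration by parts for elements of $\D(A)$, gives
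\[
\abs{\lambda_{r}(v)}\lesssim r^{(1-a)/2}K(1/r,v)\lesssim r^{(1-a)/2-\theta}\norm{v}_{\theta,q}.
\]
Since $\lambda_{r}(S_{r}x_{r})$ is a nonzero constant, $\norm{S_{r}}_{\La(\DA)}\gtrsim r^{a}$. But the functions $\sigma_{r}$, $r\geq r_{0}$, are bounded in $\HT^{\infty}_{1}(\St_{\w})$.
\end{proof}

\section{Additional results}\label{sec additional}

\subsection{Results for sectorial operators}

Let $\mathrm{S}_{\w}:=\{z\neq0\mid\abs{\arg z}<\w\}$. As in \cite{HR}, $\HT^{\infty}_{\log}(\mathrm{S}_{\w})$ consists of the functions $f\circ\log$ with $f\in\HT^{\infty}_{1}(\St_{\w})$, and carries the norm of $f$. The calculus below was obtained in \cite[Proposition 5.3]{HR} for operators with bounded imaginary powers. That assumption is unnecessary, on every Banach space. The estimate \eqref{variation} in the proof is in the spirit of the calculi in \cite{BGT}.

\begin{proposition}\label{sectorial}
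Let $A$ be an injective sectorial operator of angle $\w_{0}<\pi$ on a Banach space $X$, and let $\w\in(\w_{0},\pi)$. Then $A$ has a bounded $\HT^{\infty}_{\log}(\mathrm{S}_{\w})$-calculus on $(X,\D(\log A))_{\theta,q}$ for all $\theta$ and $q$.
\end{proposition}
\begin{proof}
By \cite[Proposition 3.5.2 and Theorem 4.2.4]{Haase06}, $B:=\log A$ is a strong strip-type operator of height $\w_{0}$, and $f(B)=(f\circ\log)(A)$ for $f\in\HT^{\infty}(\St_{\w})$. By \eqref{criterion} it suffices to bound $h(B)$ for $h:=f\psi_{r}$, uniformly in $r$ and in $f$ from the unit ball of $\HT^{\infty}_{1}(\St_{\w})$.

Fix $\tau\in(\w_{0},\w)$. The function $Q(z):=\ue^{z}R(\ue^{z},A)$ is $2\pi\ui$-periodic, and it is holomorphic and bounded for $\tau\leq\Imag z\leq2\pi-\tau$. The sectorial Cauchy integral for $(h\circ\log)(A)$ converges absolutely and gives
\[
2\pi\ui\,h(B)=\int_{\R}\big(h(t-\ui\tau)Q(t-\ui\tau)-h(t+\ui\tau)Q(t+\ui\tau)\big)\ud t.
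\]
The bounded function $V(t):=\ui\int_{\tau}^{2\pi-\tau}Q(t+\ui y)\ud y$ satisfies $V'(t)=Q(t-\ui\tau)-Q(t+\ui\tau)$. Hence
\[
2\pi\ui\,h(B)=\int_{\R}\big(h(t-\ui\tau)-h(t+\ui\tau)\big)Q(t+\ui\tau)\ud t-\int_{\R}h'(t-\ui\tau)V(t)\ud t,
\]
and therefore
\begin{equation}\label{variation}
\norm{h(B)}\lesssim\sup_{\abs{y}\leq\tau}\int_{\R}\abs{h'(t+\ui y)}\ud t.
\end{equation}
By Lemma \ref{symbols}, the right-hand side is $\lesssim\sum_{k}a_{k,r}\lesssim1$.
\end{proof}

\subsection{Results for Kreiss bounded operators}

For UMD spaces and $p(z)=z^{n}$ the following is due to Arnold \cite{Arnold}. On general Banach spaces the estimate holds with $\varepsilon=0$ \cite{Vitse}.

\begin{proposition}\label{Kreiss}
Let $X$ be superreflexive, and let $T\in\La(X)$ satisfy $\norm{R(z,T)}\leq M/(\abs{z}-1)$ for $\abs{z}>1$. Then there are $C,\varepsilon>0$, depending only on $X$ and $M$, such that
\[
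\norm{p(T)}\leq Cn^{1-\varepsilon}\sup_{\abs{z}\leq1}\abs{p(z)}
\]
for all $n\geq1$ and all polynomials $p$ of degree at most $n$.
\end{proposition}
\begin{proof}
We may assume that $X$ is uniformly convex. For $\abs{\zeta}=1$, the operator $B_{\zeta}:=\ui(\bar\zeta T-1)$ satisfies $R(z,B_{\zeta})=-\ui\zeta R(\zeta(1-\ui z),T)$. So Proposition \ref{gap} applies to it, with the same $M$.

Let $\gamma$ be a regular polygon with $\lceil\sqrt{n}\,\rceil+2$ sides, circumscribed about the circle $\abs{z}=1+1/n$. Each side has the form $\{\zeta(1-\ui(t+\ui/n))\mid t\in I\}$ with $1/n\leq\abs{I}\lesssim n^{-1/2}$. Hence, for unit vectors $x$ and $x^{*}$,
\[
\int_{\gamma}\abs{\langle R(z,T)x,x^{*}\rangle}\,\abs{\mathrm{d}z}\lesssim n^{1/2}n^{\beta/2}.
\]
On $\gamma$ we have $\abs{z}=1+O(1/n)$, so that $\abs{p(z)}\leq\abs{z}^{n}\sup_{\abs{w}\leq1}\abs{p(w)}\lesssim\sup_{\abs{w}\leq1}\abs{p(w)}$. Cauchy's formula gives the result with $\varepsilon=(1-\beta)/2$.
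\end{proof}

\end{document}
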